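\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{Planar graphs without cycles of lengths $4,5,9$, or of lengths $4,7,8$, are $3$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steinberg conjectured that planar graphs without $4$-cycles and $5$-cycles are $3$-colorable. This is false, and it is natural to ask which sets of forbidden cycle lengths do force a proper $3$-coloring. We prove that $\{4,5,9\}$ and $\{4,7,8\}$ do, and that $\{4,9\}$ does not. We also prove that a $4$-critical graph with $n$ vertices and $t$ edge-disjoint triangles has at least $(3n+t-1)/2$ edges, and we apply this to Erd\H{o}s's question on the lengths $4,5,6$. The discharging arguments use charges that mix Euler's formula with a density bound for critical graphs. They need no precoloring extension and no analysis of long separating cycles.
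\end{abstract}

\maketitle

\section{Introduction}

Call a set $L$ of integers \emph{sufficient} if every planar graph with no cycle of length in $L$ is $3$-colorable. Gr\"otzsch's theorem says that $\{3\}$ is sufficient. Much of the work on graphs that do contain triangles has been guided by two conjectures.

\begin{con}[Steinberg, \cite{S93}]\label{steinberg}
The set $\{4,5\}$ is sufficient.
\end{con}

\begin{con}[Borodin and Raspaud, \cite{BR03}]\label{bordeaux}
A planar graph is $3$-colorable if it has no $5$-cycle and its triangles are pairwise disjoint.
\end{con}

Both have been approached through colorings with defects. For example, Liu, Li and Yu \cite{LLY16} showed that the graphs of Conjecture~\ref{bordeaux} are $(1,1,0)$-colorable. Conjecture~\ref{steinberg} was later refuted by Cohen-Addad, Hebdige, Kr\'al', Li and Salgado \cite{CHKLS17}. Borodin, Glebov, Raspaud and Salavatipour \cite{BGRS05} had shown that $\{4,5,6,7\}$ is sufficient. Whether $\{4,5,6\}$ is sufficient is the last case of a question of Erd\H{o}s.

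This paper concerns proper colorings. Because of $K_4$, a sufficient set that omits $3$ must contain $4$. This leads to the following problem.

\begin{prob}[\cite{Lu09,KJW16}]\label{problem}
For which $i$ with $5\le i\le 9$ is $\{4,i\}$ sufficient? For which $i,j$ with $5\le i<j\le 9$ is $\{4,i,j\}$ sufficient?
\end{prob}

Six of the ten pairs $(i,j)$ are known to give sufficient sets: $(5,7)$ by \cite{BGMR09,X09}, $(5,8)$ by \cite{M11}, $(6,7)$ by \cite{BGR10}, $(6,8)$ by \cite{WC07}, $(6,9)$ by \cite{KJW16}, and $(7,9)$ by \cite{Lu09}. To our knowledge the other four have remained open. We settle two of them. The first shows that Steinberg's conjecture becomes true when $9$-cycles are also excluded.

\begin{thm}\label{main459}
Every planar graph without cycles of length $4$, $5$ or $9$ is $3$-colorable.
\end{thm}

\begin{thm}\label{main478}
Every planar graph without cycles of length $4$, $7$ or $8$ is $3$-colorable.
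\end{thm}

None of the three lengths can be dropped from Theorem~\ref{main459}. For $4$ and $9$ this is shown by $K_4$ and by \cite{CHKLS17}, and for $5$ by the next statement.

\begin{prop}\label{example}
There is a planar graph without cycles of length $4$, $9$ or $10$ that is not $3$-colorable.
\end{prop}

Together with the results quoted above, this decides all but five subsets of $\{4,\dots,9\}$.

\begin{cor}
Let $L\subseteq\{4,\dots,9\}$ be different from $\{4,6\}$, $\{4,7\}$, $\{4,8\}$, $\{4,5,6\}$ and $\{4,8,9\}$. Then $L$ is sufficient if and only if $4\in L$ and $|L|\ge3$.
\end{cor}

We do not settle these five sets, nor Conjecture~\ref{bordeaux}. For $\{4,5,6\}$ we obtain a partial result from a new bound on critical graphs, which need not be planar.

\begin{thm}\label{density}
A $4$-critical graph with $n$ vertices and $t$ pairwise edge-disjoint triangles has at least $(3n+t-1)/2$ edges.
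\end{thm}

Equality holds for $K_4$ and for the Moser spindle. Call an edge \emph{triangular} if it lies in a triangle, and \emph{plain} otherwise.

\begin{thm}\label{main456}
Let $G$ be a planar graph without $4$-cycles and $5$-cycles. If no $6$-cycle has a triangular edge and no $7$-cycle has three triangular edges, then $G$ is $3$-colorable.
\end{thm}

This contains the sufficiency of $\{4,5,6,7\}$ and of $\{4,5,7\}$. The closest earlier results on Erd\H{o}s's question allow no triangular edge on a $7$-face \cite{BGR10,JKSW17}, or require the triangles to be disjoint \cite{BKLY14}.

Kostochka and Yancey \cite{KY14} deduced Gr\"otzsch's theorem from their density bound for $4$-critical graphs by counting edges, and further coloring theorems were obtained in this way in \cite{BKLY14,HV22}. We combine such a bound with Euler's formula in a proportion chosen for the class at hand, and then discharge. The density bound pays for the $3$-vertices on triangles, while Euler's formula lets vertices of larger degree pay for the places where triangles are crowded.

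Section~\ref{prelim} sets up the charges and proves Theorem~\ref{density} and Proposition~\ref{example}. Section~\ref{reduce} describes the local structure of a minimal counterexample. Section~\ref{discharging} proves the three coloring theorems.

\section{Preliminaries}\label{prelim}

All graphs are finite and simple. A graph is \emph{$4$-critical} if it is not $3$-colorable but all its proper subgraphs are. We write $d(x)$ for the degree of a vertex or the length of a face $x$. A $k$-vertex has degree $k$ and a $k^+$-vertex has degree at least $k$, and likewise for faces. Two faces are \emph{adjacent} if they share an edge.

\begin{thm}[Kostochka and Yancey, \cite{KY14}]\label{KY}
A $4$-critical graph with $n$ vertices and $e$ edges satisfies $5n-3e\le2$.
\end{thm}

\begin{lem}\label{charges}
Let $G$ be a $4$-critical plane graph and let $0<\alpha\le\beta$. Put $\mu(v)=2\alpha(d(v)-3)$ for each vertex $v$, and $\mu(f)=\beta(d(f)-5)-\alpha$ for each face $f$. Then the sum of all charges is negative.
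\end{lem}

\begin{proof}
There are $2-n+e$ faces, so the sum is
\[
2\alpha(2e-3n)+2\beta e-(5\beta+\alpha)(2-n+e)=(\beta-\alpha)(5n-3e)-10\beta-2\alpha.
\]
By Theorem~\ref{KY} this is at most $-8\beta-4\alpha$.
\end{proof}

The next proof follows the potential method of \cite{KY14}, with an added term for triangles.

\begin{proof}[Proof of Theorem~\ref{density}]
Call the given triangles \emph{marked}. For a subgraph $H$, put $\rho(H)=3|V(H)|-2|E(H)|+t(H)$, where $t(H)$ counts the marked triangles in $H$. For a vertex set $R$, put $\rho(R)=\rho(G[R])$. Adding an edge to a subgraph lowers $\rho$, since it completes at most one marked triangle. We must show that $\rho(G)\le1$ for every $4$-critical graph $G$. Let $G$ be a counterexample with the fewest vertices. Then $G\ne K_4$, so $n\ge5$.

\smallskip\noindent\textbf{Claim.} \emph{If $4\le|R|<n$, then $\rho(R)\ge4$.}\smallskip

Let $R$ be a largest set violating the claim. Suppose that $v\notin R$ has $k\ge2$ neighbors in $R$. Then
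\[
\rho(R\cup\{v\})\le\rho(R)+3-2k+\lfloor k/2\rfloor\le3,
\]
so $R\cup\{v\}=V(G)$. Now $k\ge3$, and the same estimate gives $\rho(G)\le1$, a contradiction. Hence each vertex outside $R$ has at most one neighbor in $R$.

Fix a $3$-coloring of $G[R]$. Form $G'$ from $G-R$ by adding a triangle $X=x_1x_2x_3$ and joining $x_i$ to every vertex that has a neighbor of color $i$ in $R$. The edges of $G$ outside $G[R]$ correspond bijectively to the edges of $G'$ outside $X$. The marked triangles not contained in $R$ become edge-disjoint triangles of $G'$, and we mark these.

The graph $G'$ is not $3$-colorable, so it has a $4$-critical subgraph $W$, and $\rho(W)\le1$ by minimality. Since $G-R$ is $3$-colorable, $W$ meets $X$. Every nonempty subgraph of $X$ has $\rho\ge3$. Thus $R'=R\cup(V(W)\setminus X)$ is larger than $R$ and satisfies $\rho(R')\le\rho(R)+1-3\le1$. This contradicts the choice of $R$ if $R'\ne V(G)$, and the choice of $G$ otherwise. The claim follows.

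Suppose that a triangle $xyz$ has $d(x)=d(y)=3$, and let $x'$ and $y'$ be the third neighbors of $x$ and $y$. If $x'=y'$, then $\rho(\{x,y,z,x'\})\le3$, contrary to the claim. So $x'\ne y'$. A $3$-coloring of $G-x-y+x'y'$ extends to $G$. Indeed, if $z$ has the color of $x'$, we color $y$ and then $x$. Otherwise we give $y$ the color of $x'$ and then color $x$. Hence $G-x-y+x'y'$ has a $4$-critical subgraph $W$, and in $G$ we have $\rho(V(W))\le\rho(W)+2\le3$. This again contradicts the claim.

So every triangle contains at least two $4^+$-vertices. A vertex $v$ lies in at most $d(v)/2$ marked triangles, and therefore
\[
\rho(G)\le\sum_{d(v)\ge4}\Bigl(3-d(v)+\frac{d(v)}4\Bigr)\le0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{example}]
We iterate Havel's quasi-edge \cite{H69}. Let $Q$ consist of two disjoint triangles $xx_1x_2$ and $yy_1y_2$, two terminals $u,v$, and the five plain edges $ux_1$, $uy_1$, $vx_2$, $vy_2$, $xy$. If $u$ and $v$ had the same color in a $3$-coloring, then $x$ and $y$ would both have that color. So $u$ and $v$ always get different colors. The graph $Q$ has eight vertices and no $4$-cycle. Its terminals are at distance $3$ and lie on a common face of a plane drawing.

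Obtain $Q'$ from $Q$ by replacing each of the five plain edges with a copy of $Q$. Then $Q'$ also forces its terminals to differ, and they are at distance $7$. Every cycle of $Q$ other than the two triangles has at least three plain edges and at least two triangular edges. Hence a cycle of $Q'$ is a triangle, lies in one copy of $Q$, or has length at least $11$. Replacing every edge of $K_4$ with a copy of $Q'$ gives the required graph.
\end{proof}

\section{Special configurations}\label{reduce}

The hypotheses of Theorems~\ref{main459}, \ref{main478} and \ref{main456} pass to subgraphs. So from now on, $G$ is a $4$-critical plane graph without $4$-cycles.

The graph $G$ has minimum degree at least $3$ and no clique cutset. It follows that every face is bounded by an induced cycle and that every triangle bounds a face. No two triangles share an edge.

A vertex is \emph{bad} if it is a $3$-vertex on a triangle, a \emph{bowtie} if it is a $4$-vertex on two triangles, and \emph{free} otherwise. If $v$ is bad or a bowtie, then every face at $v$ has a triangular edge incident with $v$.

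\begin{lem}\label{cycles}
Let $f$ be a face of length $\ell\ge5$.
\begin{enumerate}[(1)]
\item If $f$ has a triangular edge, then $G$ has an $(\ell+1)$-cycle. If $\ell\le7$ and $f$ has at least $r$ triangular edges, then $G$ has an $(\ell+r)$-cycle.
\item If two $5$-faces are adjacent, then $G$ has an $8$-cycle.
\item If a bad vertex lies on two $6$-faces, then $G$ has a $5$-cycle or a $9$-cycle.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The third vertex of a triangle adjacent to $f$ is not on $f$. If $\ell\le7$, any two edges of $f$ are at distance at most $2$ along $f$. Their triangles then have different third vertices, since there is no $4$-cycle. Reroute the boundary of $f$ through these vertices.

(2), (3) Let $g$ and $g'$ be two $5$-faces or two $6$-faces with a common edge $vw$, and suppose they have another common vertex $z$. No such vertex is adjacent to $v$: both boundaries are induced, so we would have $d(v)=2$. The same holds for $w$. For $5$-faces, we obtain two paths of length $2$ from $v$ to $z$, which form a $4$-cycle. For $6$-faces, one of $v,w$ is joined to $z$ by a path of length $2$ on $g$ and a path of length $2$ or $3$ on $g'$, which form a $4$-cycle or a $5$-cycle.

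We may therefore assume that $g$ and $g'$ share only $v$ and $w$. Deleting $vw$ from their boundaries leaves an $8$-cycle in (2) and a $10$-cycle in (3). In (3) this cycle uses both triangular edges at the bad vertex. Replacing them with the third edge of the triangle gives a $9$-cycle.
\end{proof}

We need only the following reducible configurations. Part (1) is classical and goes back to Gallai \cite{G63}. An argument of the type used for (2), with a single triangle, appears in \cite{KJW16}.

\begin{lem}\label{reducible}
\begin{enumerate}[(1)]
\item Every face of even length contains a $4^+$-vertex.
\item Suppose that $G$ has no $5$-cycle, and orient the boundary of a $6$-face $f$ cyclically. It is impossible that every $4^+$-vertex $a$ of $f$ has degree $4$ and lies on a triangle $apt$, where $p$ is the successor of $a$ on $f$ and $d(p)=d(t)=3$.
\end{enumerate}
\end{lem}

\begin{proof}
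(1) Otherwise, color the rest of $G$. Each vertex of the face keeps two available colors, and even cycles are $2$-choosable.

(2) Suppose that $f$ is such a face. By (1) there is at least one triangle $apt$. Let $H$ consist of the boundary of $f$ and all these triangles. Since $G$ has no $4$-cycle or $5$-cycle, the triangles are disjoint and $H$ is induced. Color $G-V(H)$. The vertices $p$ have no colored neighbor. Every other vertex $v$ of $H$ has exactly one, whose color we call $c(v)$.

Suppose first that $c(a)=c(t)$ for one of the triangles $apt$. Give $p$ this color and go forward around $f$, coloring greedily. At any other triangle $a'p't'$ use the order $a',t',p'$, and finish with $a$ and then $t$. Each vertex sees at most two colors when its turn comes.

Otherwise, give each vertex $a$ the color $c(t)$ of its own triangle. No two of these vertices are adjacent. Starting from the predecessor of each of them, color $f$ greedily backwards until a colored vertex is reached. Finally, color the vertices $t$. Again each vertex sees at most two colors. In both cases $G$ is $3$-colorable, a contradiction.
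\end{proof}

\subsection*{Links and chains}
In the rest of this section, $G$ has no cycle of length $4$, $5$ or $9$. Call a $7^+$-face \emph{large}. Lemma~\ref{cycles} gives the following.

\begin{lem}\label{faces459}
A $6$-face has at most two triangular edges, a $7$-face has at most one, and an $8$-face has none. A bad vertex lies on at most one $6$-face.
\end{lem}

Suppose that a plain edge $pp'$ of a $6$-face has two bad ends. We call $p$ and $p'$ \emph{poor} and call the face a \emph{link}. We write its boundary as
\[
a\,p\,p'\,a'\,m'\,m .
\]
Its triangular edges are exactly $ap$ and $p'a'$. The vertices $a,a'$ are \emph{outer}, and $m,m'$ are \emph{middle}. Middle vertices are free, so outer vertices are neither poor nor bowties.

A poor vertex $p$ lies on one triangle $T$, one link and one large face. The edge shared by $T$ and the link joins $p$ to an outer vertex, so $T$ has at most two poor vertices. We call $T$ an \emph{end} if it has one, and \emph{weak} if it has two. If $T=apt$ is weak with poor vertices $p$ and $t$, then $pt$ lies on a large face, while $ap$ and $at$ lie on links with outer vertex $a$. In particular, $a$ is free.

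Join a triangle to a link whenever they share a poor vertex. A connected component of this structure that contains a link is a \emph{chain}. The poor vertices of a chain are consecutive on one large face $B$, and $d(B)\ge10$ by Lemma~\ref{faces459}. Either they are all the vertices of $B$, in which case all triangles of the chain are weak, or the chain is a path with two ends, some number $r\ge0$ of weak triangles, $r+1$ links and $2r+2$ poor vertices.

Finally, a $4$-vertex is \emph{dull} if it lies on one triangle and three $6$-faces.

\section{Discharging procedure}\label{discharging}

In each proof the initial charges have a negative sum. We move charge around and show that the sum is nonnegative. The two short arguments come first.

\subsection{Proof of Theorem~\ref{main456}}
Give charge $2d(v)-6$ to each vertex $v$, charge $-6$ to each triangle, and charge $4(d(f)-6)$ to every other face $f$. If $G$ has $t$ triangles, Euler's formula shows that the sum is $6(3n-2e+t)-48$. This is negative by Theorem~\ref{density}.

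Each vertex gives $2$ to each incident triangle. Each $6^+$-face gives $1$ to each of its bad vertices and bowties.

Triangles, bad vertices and bowties finish with $0$. A free vertex $v$ lies on at most $d(v)-3$ triangles, so it can pay. A $6$-face pays nothing and a $7$-face pays at most $4$. An $8^+$-face $f$ pays at most $d(f)\le4(d(f)-6)$. All final charges are nonnegative, a contradiction. \qed

\subsection{Proof of Theorem~\ref{main478}}
Every face has length $3$, $5$, $6$ or at least $9$. By Lemma~\ref{cycles}, a $6$-face has no triangular edge, a $5$-face has at most one, and no two $5$-faces are adjacent.

Apply Lemma~\ref{charges} with $(\alpha,\beta)=(4,10)$. Thus $\mu(v)=8(d(v)-3)$ and $\mu(f)=10d(f)-54$. The rules are as follows.

\begin{enumerate}[(S1)]
\item A $9^+$-face gives $4$, and a $6$-face gives $1$, to each of its vertices.
\item A $5$-face gives $4$ to each of its bad vertices.
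\item A vertex gives $8$ to each incident triangle.
\item If both edges of a $5$-face $f$ at a vertex $v$ are plain, then $v$ gives $5$ to $f$ when one of these edges leads to a bad vertex, and $2$ otherwise.
\end{enumerate}

Triangles and $6$-faces finish with $0$, and a $9^+$-face $f$ finishes with $6d(f)-54\ge0$. A $5$-face with no triangular edge finishes with $6$. If it has a triangular edge with $r\le2$ bad ends, it finishes with $-4-4r+6+3r\ge0$.

Let $v$ be a vertex. No two faces paid by $v$ are consecutive around $v$. If $d(v)\ge5$, then $v$ pays at most $8\lfloor d(v)/2\rfloor\le\mu(v)$.

Let $d(v)=4$. We may assume that $v$ pays two opposite faces. If both are $5$-faces, then $v$ pays at most $10$ and receives at least $2$. Otherwise one of them is a triangle. Each of the two unpaid faces then has a triangular edge, and either has a second one or is adjacent to a $5$-face. So both are $9^+$-faces, and $v$ receives $8$ and pays at most $16$.

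A bad vertex receives $4$ from each of its two non-triangular faces and pays $8$. A free $3$-vertex pays at most one $5$-face $f$, and then receives at least $1$ from each of its other two faces. If it pays $5$, one of those faces contains a bad vertex and is adjacent to $f$. That face is a $9^+$-face, so the vertex receives at least $5$. All final charges are nonnegative, a contradiction. \qed

\subsection{Proof of Theorem~\ref{main459}}
Apply Lemma~\ref{charges} with $(\alpha,\beta)=(5,13)$. Thus
\[
\mu(v)=10(d(v)-3),\qquad \mu(f)=13d(f)-70 .
\]
Triangles, $6$-faces and $7$-faces have charges $-31$, $8$ and $21$. For a vertex $v$ of a triangle $T$, let $h=h(v,T)$ be the number of $6$-faces among the two faces that share with $T$ an edge at $v$. The rules are as follows.

\begin{enumerate}[(R1)]
\item A $6$-face gives $2$, and a large face gives $3$, to each end of each of its triangular edges.

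\item For each of its plain edges that has a bad end, a large face gives $6$, divided equally among the bad ends of that edge.

\item A vertex $v$ gives an incident triangle $T$ the amount
\[
w(v,T)=\begin{cases}
8&\text{if $v$ is poor},\\
12-h&\text{if $v$ is bad and not poor},\\
11-h&\text{if $v$ is a bowtie},\\
12+h&\text{if $v$ is free}.
\end{cases}
\]

\item Let $f=app'a'm'm$ be a link with a bad outer vertex, labeled so that $a'$ is bad.
\begin{enumerate}
\item[(R4.1)] Each middle $4^+$-vertex that is not dull gives $2$ to $f$. If $d(a)\ge5$ and the triangle containing $ap$ is weak, then $a$ gives $2$ to $f$.
\item[(R4.2)] Suppose that $m$ is dull and $d(m')=3$, and let $x$ be the third neighbor of $m'$. If $x$ is not bad, the face containing the path $a'm'x$ gives $2$ to $f$. If $x$ is bad, let $T_m$ and $T_x$ be the triangles containing $m$ and $x$. Then $T_m$ and $T_x$ each give $1$ to $f$ if $T_m$ has two bad vertices, and otherwise $T_m$ gives $2$ to $f$.
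\end{enumerate}

\item An $11^+$-face gives $1$ to each adjacent weak triangle.

\item If a $10$-face consists of eight consecutive poor vertices and two bowties $z,z'$, then the triangle containing $zz'$ gives $1$ to the chain of these poor vertices.
\end{enumerate}

In (R4), the face other than $f$ that contains $a'm'$ is large, because $a'$ is bad. So $m'$ is not dull. In particular, (R4.2) does not apply when both outer vertices are bad.

When $T_m$ or $T_x$ pays in (R4.2), we say that it pays \emph{at} $m$ or \emph{at} $x$. A triangle pays at most once at each of its vertices, since $m$ determines $f$ and so does $x$. The face containing the path $mm'x$ is then a $6$-face whose two triangular edges are opposite and belong to $T_m$ and $T_x$. Hence:

\smallskip
\noindent$(*)$ \emph{A triangle $T$ pays at a vertex $v$ only if $v$ is bad or dull, and an edge of $T$ at $v$ lies on a $6$-face that is not a link and contains no bowtie.}
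\smallskip

\begin{lem}
Every vertex has nonnegative final charge.
\end{lem}

\begin{proof}
A bad vertex with $h=0$ receives $6$ by (R1) and at least $6$ by (R2). A bad vertex with $h=1$ receives $5$ by (R1), and by (R2) it receives $3$ if it is poor and $6$ otherwise. So bad vertices can pay for (R3). A bowtie has initial charge $5$ for each of its triangles and receives $6-h$ along the edges of that triangle.

Let $v$ be a free vertex of degree $d$ on $t$ triangles. By (R1) and (R3), each triangle costs it $(12+h)-(6-h)=6+2h\le10$. Its only other payments come from (R4.1), and each link that it pays has a plain edge at $v$.

If $d=3$, then $v$ pays nothing. If $d=4$ and $t=0$, it pays at most $8$. If $d=4$ and $t=1$, it is a middle vertex of at most one link. If it pays that link, it is not dull, so $h\le1$ and its total cost is at most $8+2$.

If $d=5$ and $t\le1$, the cost is at most $18$. If $d=5$ and $t=2$, then $v$ has only one plain edge. It is therefore neither a middle vertex nor on a weak triangle, and the cost is at most $20$. If $d\ge6$, the cost is at most $10t+4(d-2t)\le5d\le10(d-3)$.
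\end{proof}

\begin{lem}
No $6^+$-face pays more than its initial charge.
\end{lem}

\begin{proof}
A $6$-face pays at most $8$. An $8$-face has no triangular edge and no bad vertex, so it pays nothing.

A $7$-face has at most one triangular edge $uv$, so it pays at most $18$ by (R1) and (R2). If both $u$ and $v$ were bad outer vertices of links, the third vertex of their triangle would be poor and lie on two $6$-faces. So the face pays at most once in (R4.2), and at most $20$ in all.

Let $F$ be a face of length $\ell\ge10$. Assign a payment of $F$ in (R4.2) to the end $m'$ of the edge $m'x$. This edge is plain and has no bad end, and each of its ends is used at most once. So $F$ pays at most $6$ per edge by (R1), (R2) and (R4). This leaves at least $7(\ell-10)\ge0$. If $\ell\ge11$, the remainder is at least $\ell/2$, which covers (R5).
\end{proof}

Let $w'(v,T)$ be $w(v,T)$ minus the amount that $T$ pays at $v$ in (R4.2). After (R1)--(R4), the charge of $T$ is
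\[
\mu'(T)=\sum_{v\in T}w'(v,T)-31 .
\]
A dull vertex has $h=2$, so $w'\ge12$ at every free vertex. At a bad vertex that is not poor, $w'\ge11$ unless $T$ pays there, in which case $w'=10$ and $h=1$.

\begin{lem}
A triangle $T$ with no poor vertex has nonnegative final charge. No other triangle pays in \textup{(R6)}.
\end{lem}

\begin{proof}
Suppose that $T$ has a bowtie $v$ with $h=2$. Each of the two $6$-faces at $v$ has both of its triangular edges at $v$. So the other vertices of $T$ are not bowties, and by $(*)$ they have $w'\ge11$. Thus $\mu'(T)\ge9+22-31=0$.

Otherwise $w'\ge10$ at every vertex of $T$, with equality only if $h=1$. The three values of $h$ have an even sum, so again $\mu'(T)\ge0$.

Now let $T=zz'y$ be any triangle that pays in (R6) for the edge $zz'$. The vertex $y$ is not poor, since neither $z$ nor $z'$ can be outer. The other triangle at $z$ is an end, and the $10$-face in question is the large face at its unique poor vertex. The same holds at $z'$. Hence $T$ pays for no other edge.

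If $yz$ and $yz'$ both lie on large faces, the values of $w'$ sum to at least $33$. If exactly one lies on a $6$-face, then $y$ is not a bowtie, and $(*)$ gives a sum of at least $10+11+11$. If both do, then $y$ is free and the sum is at least $10+10+12$. In each case $\mu'(T)\ge1$.
\end{proof}

\begin{lem}\label{ends}
A weak triangle has $\mu'=-1$. Let $T=paz$ be an end, where $p$ is poor and $a$ is outer on the link of $p$. Then $\mu'(T)\ge-1$ if $a$ is bad, and $\mu'(T)\ge1$ if $a$ is free. Both bounds increase by $1$ if $z$ is free.
\end{lem}

\begin{proof}
By $(*)$ a weak triangle pays nothing in (R4.2), and it receives $8+8+14$.

For the end $T$, the edge $pz$ lies on a large face and $w'(p,T)=8$. If $az$ also lies on a large face, then $T$ pays nothing in (R4.2). It receives $11$ from $a$ if $a$ is bad and $13$ if $a$ is free. It receives at least $11$ from $z$, and $12$ if $z$ is free. This gives the stated bounds.

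Suppose that $az$ lies on a $6$-face $k$. Then $a$ is free and $w(a,T)=14$. If $z$ is a bowtie, then $T$ pays nothing by $(*)$, and $\mu'(T)=8+14+10-31=1$. If $z$ is free, it is not dull, and $\mu'(T)\ge8+12+13-31=2$.

Finally, let $z$ be bad. Then $T$ receives $8+14+11=33$. As $T$ has two bad vertices, it pays at most $1$ at each of $a$ and $z$. Suppose that it pays at both, and write $k=azu_1u_2u_3u_4$. The payment at $a$ shows that $d(a)=4$ and $d(u_4)=3$. The payment at $z$ shows that $d(u_1)=3$, that $d(u_2)=4$, and that the triangle containing $u_2u_3$ has two bad vertices. This contradicts Lemma~\ref{reducible}(2). Hence $\mu'(T)\ge1$.
\end{proof}

\begin{lem}\label{links}
Let $f=app'a'm'm$ be a link with $a'$ bad. If $a$ is bad, or if the triangle containing $ap$ is weak, then $f$ receives at least $2$.
\end{lem}

\begin{proof}
Suppose that a middle vertex has degree at least $4$. Since $m'$ is not dull, either a middle vertex pays in (R4.1), or $d(m')=3$ and $m$ is dull, so that (R4.2) applies.

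Otherwise all vertices of $f$ other than $a$ have degree $3$. By Lemma~\ref{reducible}(1), $a$ is not bad, so the triangle containing $ap$ is weak. Lemma~\ref{reducible}(2) now gives $d(a)\ge5$, and $a$ pays in (R4.1).
\end{proof}

Define the \emph{balance} of a chain as the sum of the final charges of its triangles, the amounts received by its links, and the amount it receives in (R6).

\begin{lem}
Every chain has nonnegative balance.
\end{lem}

\begin{proof}
Let $B$ be the large face along which the chain runs. If all vertices of $B$ are poor, then $d(B)\ge11$ by Lemma~\ref{reducible}(1), and (R5) brings every triangle of the chain to $0$. So assume that the chain has two ends and $r$ weak triangles.

Let $r=0$. If an outer vertex of the unique link is free, the balance is at least $1-1$ by Lemma~\ref{ends}. If both are bad, it is at least $-1-1+2$ by Lemmas~\ref{ends} and~\ref{links}.

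Let $r\ge1$. The two ends lie next to different links, and each of these links is adjacent to a weak triangle of the chain. By Lemmas~\ref{ends} and~\ref{links}, each end together with its link contributes at least $1$. It contributes at least $2$ if its vertex $z$ in Lemma~\ref{ends} is free. The weak triangles contribute $0$ each if $d(B)\ge11$, and $-1$ each if $d(B)=10$. We may therefore assume that $d(B)=10$ and $r\ge3$.

Since $2r+2<10$, we have $r=3$. The two remaining vertices $z,z'$ of $B$ are adjacent and belong to the two ends. If one of them is free, the balance is at least $2+1-3$. They are not both bad, by Lemma~\ref{reducible}(1). So we may assume that $z$ is a bowtie and $z'$ is not free. Then $zz'$ is triangular, so $z'$ lies on two triangles and is a bowtie too. Now (R6) applies, and the balance is at least $1+1-3+1=0$.
\end{proof}

Every triangle with a poor vertex belongs to exactly one chain. The lemmas above therefore show that the total charge is nonnegative. This contradicts Lemma~\ref{charges} and proves Theorem~\ref{main459}. \qed

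\end{document}
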